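\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\D}{\mathbb D}
\newcommand{\T}{\mathbb T}
\newcommand{\cL}{\mathcal L}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cI}{\mathcal I}
\newcommand{\bp}{\mathbf p}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title{Breather resolution and collision laws in the $N$-component\\ integrable discrete Manakov system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
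We determine how solitons and breathers of the focusing integrable discrete Manakov system interact with one another and with radiation, for any number $N$ of components. The initial datum need only be square summable. It may have spectral singularities, multiple eigenvalues or infinitely many eigenvalues. We exclude one degeneracy, in which an eigenvalue has the same velocity as an atom of the singular measure of the scattering determinant. As $t\to\pm\infty$ the solution then resolves, uniformly on the lattice, into reflectionless solutions, one for each velocity. The positions, phases and polarizations of the emerging breathers are given by a spectral factor of the matrix transmission coefficient. For pure multi-breather solutions we compute this factor in closed form, and we show that every collision factorizes through a Yang--Baxter map on $\C^{2N}\setminus\{0\}$. The two-body laws proposed by Caudrelier, Ossi and Prinari are the case of two components, two breathers and no radiation.
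\end{abstract}

\section{Introduction}

This paper concerns the focusing integrable discrete Manakov (IDM) system
\begin{equation}\label{e:idm}
i\frac{dq_n}{dt}=(1+|q_n|^2)(q_{n+1}+q_{n-1}),\qquad q_n(t)\in\C^N,\quad n\in\mathbb Z .
\end{equation}
The lattice spacing and the linear on-site term have been removed by a rescaling and a phase rotation. For $N=1$ this is the Ablowitz--Ladik lattice. Tsuchida, Ujino and Wadati \cite{TUW} developed the inverse scattering transform (IST) for general $N$ by means of a Clifford algebra, and they constructed the soliton solutions.

For $N=2$ the system has fundamental solitons, fundamental breathers and composite breathers \cite{APT}. Collisions of fundamental solitons are governed by a Yang--Baxter map \cite{APT06}. Caudrelier, Ossi and Prinari \cite{COP} computed the transmission coefficients of both kinds of breather. From these they obtained laws for all two-body collisions, together with Yang--Baxter maps of trigonometric type. When a breather is involved, their laws rest on an ansatz modeled on Manakov's method \cite{M}, which they checked numerically. Le, Chernyavsky and Prinari \cite{LCP} have since established the two-body asymptotics by Hirota's method. Both papers treat exact solutions with two components, and \cite{COP} raises the case of general $N$ as an open problem.

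Interactions with radiation have been analyzed by nonlinear steepest descent for $N=1$ \cite{Y,CFW} and for the continuous Manakov system \cite{HLS}. These works give rates of convergence, for data with additional decay and a generic spectrum. We know of no corresponding result for \eqref{e:idm} with $N\ge2$.

Our main result, Theorem~\ref{t:main}, is a collision law for square summable solutions of \eqref{e:idm}, for every $N$. A breather is described by an eigenvalue $\mu$ and a vector $c\in\C^{2N}$, which we identify with a Clifford matrix $\hat c$. The law reads
\[
\hat c^{\,\pm}=\alpha^\pm(\mu)\,\hat c\,\alpha^\pm(\mu)^T .
\]
Here $\alpha^\pm$ is the factor of the inverse transmission coefficient that belongs to all the waves, localized or dispersive, lying to the right of the breather as $t\to\pm\infty$. The theorem also covers bound states, and it shows that the rest of the solution tends to zero uniformly. Its only spectral hypothesis holds automatically for exponentially decaying data, and for summable data without spectral singularities.

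The proof does not expand explicit solutions, so it avoids the degenerate leading orders met in \cite{COP}. We take limits of the eigenfunctions along rays $n/t\to\nu$ and identify them by factorization in Hardy spaces. The idea that limits of translates are reflectionless is familiar from Remling's work on Jacobi matrices \cite{R}.

Section~2 sets up the IST and recalls the one-breather solutions. Section~3 computes and factorizes the transmission coefficients. Section~4 contains the main theorem and the explicit polarization maps, and Section~5 derives the Yang--Baxter property. Section~6 lists what remains open. The technical proofs are in two appendices.

\section{The IST and soliton/breather solutions}

We write $^*$, $^T$ and $^\dagger$ for the complex conjugate, the transpose and the adjoint, and $x\cdot y=x^Ty$. The unit disc is $\D$ and the unit circle is $\T$. Statements on $\T$ hold almost everywhere. A function is \emph{real} if $f(\lambda^*)=f(\lambda)^*$. A square matrix function in $H^\infty(\D)$ is \emph{inner} if it is unitary on $\T$.

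\subsection{Direct problem and time evolution}

For $x=(x',x'')\in\C^N\times\C^N$ put $\bp(x)=x'+ix''$. As in \cite{TUW}, the substitution $q_n=i^n\bp(u_n)$ with $u_n\in\R^{2N}$ turns \eqref{e:idm} into
\begin{equation}\label{e:u}
\frac{du_n}{dt}=(1+|u_n|^2)(u_{n+1}-u_{n-1}).
\end{equation}
The substitution is an isometry at each site, so we state all results for $u$. The right side of \eqref{e:u} is Lipschitz on bounded subsets of $\ell^2$, and $\sum_n\log(1+|u_n|^2)$ is conserved. Hence every $\ell^2$ datum has a unique global solution.

Fix real symmetric $d\times d$ matrices $\Gamma_1,\dots,\Gamma_{2N}$ with $\Gamma_j\Gamma_k+\Gamma_k\Gamma_j=2\delta_{jk}$; they exist for $d=2^{2N}$. For $x\in\C^{2N}$ let $\hat x=\sum_jx_j\Gamma_j$, so that $\hat x^2=x\cdot x$. Scalars stand for multiples of the identity. With $d\times d$ blocks, set
\[
e_1=\begin{pmatrix}1\\0\end{pmatrix},\quad e_2=\begin{pmatrix}0\\1\end{pmatrix},\quad
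\Omega=\begin{pmatrix}0&1\\-1&0\end{pmatrix},\quad \Lambda=\begin{pmatrix}\lambda&0\\0&1\end{pmatrix},\quad
D_{n,t}=\begin{pmatrix}E_{n,t}&0\\0&1\end{pmatrix},
\]
where $E_{n,t}=\lambda^ne^{t(\lambda-1/\lambda)}$. Equation \eqref{e:u} is equivalent to $dL_n/dt=V_{n+1}L_n-L_nV_n$ for
\begin{equation}\label{e:lax}
L_n=\rho_n\begin{pmatrix}1&\hat u_n\\-\hat u_n&1\end{pmatrix}\Lambda,\qquad
V_n=\begin{pmatrix}\lambda-\lambda^{-1}+K_n&\hat u_n+\lambda^{-1}\hat u_{n-1}\\-\hat u_n-\lambda\hat u_{n-1}&K_n\end{pmatrix},
\end{equation}
with $\rho_n=(1+|u_n|^2)^{-1/2}$ and $K_n=\frac12[\hat u_n,\hat u_{n-1}]$. Let $T_{n,t}$ solve $T_{n+1,t}=L_nT_{n,t}$ and $\partial_tT_{n,t}=V_nT_{n,t}$, with $T_{0,0}=I$. It is holomorphic in $\C\setminus\{0\}$ and unitary on $\T$, and $T_{n,t}^T\Omega T_{n,t}=E_{n,t}\Omega$.

Two groups record the Clifford structure. Let $K$ range over the complex span of the $\Gamma_j\Gamma_k$, $j<k$. The group $\mathsf H\subset GL_d$ is generated by the nonzero scalars and the $e^K$. The group $\mathsf G\subset GL_{2d}$ is generated by the nonzero scalars and the exponentials of
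\begin{equation}\label{e:lie}
\begin{pmatrix}s+K&\hat x\\ \hat y&-s+K\end{pmatrix},\qquad s\in\C,\quad x,y\in\C^{2N}.
\end{equation}
They are the images of $\C^\times\times\mathrm{Spin}(2N,\C)$ and $\C^\times\times\mathrm{Spin}(2N+2,\C)$. Thus both are connected algebraic groups, closed under $^\dagger$. Elements of $\mathsf G$ preserve $\Omega$ up to a scalar, and $L_n\in\mathsf G$ for $\lambda\ne0$. If $h\in\mathsf H$, then $h^Th$ is a scalar, $h\hat xh^T$ has the form $\hat y$, and $\diag(h^{-1},h^T)\in\mathsf G$.

The Jost functions are
\begin{equation}\label{e:jost}
\Phi_{n,t}=\lim_{m\to-\infty}L_{n-1}\cdots L_me_2,\qquad
Y_{n,t}=\lim_{m\to+\infty}(\lambda L_n^{-1})\cdots(\lambda L_{m-1}^{-1})e_1 .
\end{equation}
For $\ell^2$ potentials they are constructed as in nonlinear Fourier analysis \cite{TT,ABOT}. Appendix~A proves the following.

\begin{proposition}\label{p:direct}
Let $u$ be an $\ell^2$ solution of \eqref{e:u}.
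\begin{enumerate}
\item The limits \eqref{e:jost} exist in $H^2$. They are real, isometric on $\T$ and of rank $d$ throughout $\D$, and $Y^T\Omega Y=\Phi^T\Omega\Phi=0$. Moreover $Y_{n,t}\to e_1$ as $n\to+\infty$ and $\Phi_{n,t}\to e_2$ as $n\to-\infty$.
\item The inverse transmission coefficient $a=Y_{n,t}^T\Omega\Phi_{n,t}$ is contractive and independent of $(n,t)$, and $a(0)=\prod_n\rho_n>0$. The matrix $M_{n,t}=(Y_{n,t},\,\Phi_{n,t}a^{-1})$ is symplectic. With $\pi_n=\prod_{k\ge n}\rho_k$,
\begin{equation}\label{e:M}
T_{n,t}M_{0,0}=M_{n,t}D_{n,t},\qquad
M_{n,t}(0)=\begin{pmatrix}\pi_n&\hat u_{n-1}/\pi_n\\0&1/\pi_n\end{pmatrix}.
\end{equation}
\item Wherever $\det a\ne0$, we have $a\in\mathsf H$ and $M_{n,t}\in\mathsf G$.
\item On $\T$, with $b=Y_{0,0}^\dagger\Phi_{0,0}$,
\begin{equation}\label{e:bdry}
\Phi_{n,t}=-\Omega Y_{n,t}^*a+E_{n,t}Y_{n,t}b,\qquad
Y_{n,t}=\Omega\Phi_{n,t}^*a^T+E_{n,t}^{-1}\Phi_{n,t}b^\dagger .
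\end{equation}
\end{enumerate}
\end{proposition}

The \emph{eigenvalues} are the zeros of $\det a$ in $\D$. They form a Blaschke sequence that is symmetric about the real axis.

\subsection{Inverse problem}

We use standard Hardy space theory \cite{RR}. A function is of \emph{bounded type} if it equals $g/h$ with $g,h\in H^\infty$. We call it \emph{regular} on a Borel set $\cS\subset\overline\D$ if $h$ can be chosen with no zeros in $\cS\cap\D$ and with a singular measure that gives no mass to $\cS\cap\T$. For matrices this is meant entrywise. The functions regular on $\cS$ form a ring. Cancelling common inner factors shows that regularity passes to countable unions of sets.

By Smirnov's theorem, a function that is regular on $\overline\D$ and bounded on $\T$ lies in $H^\infty$. This gives a Liouville principle:
\begin{itemize}
\item[(L)] A matrix function regular on $\overline\D$ is constant if it is bounded and Hermitian on $\T$. It is also constant if it is unitary on $\T$ and its inverse is regular on $\overline\D$.
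\end{itemize}

The next lemma, proved in Appendix~A, extracts the part of a matrix function that is carried by a given set.

\begin{lemma}\label{l:factor}
Let $f\in H^\infty$ be a contractive square matrix function with $\det f(0)\ne0$, and let $\cS\subset\overline\D$ be a Borel set. There is a unique factorization $f=f^{\cS}f_{\cS}$ into contractive $H^\infty$ functions such that $f_{\cS}(0)$ is positive definite and
\begin{enumerate}
\item $f_{\cS}$ is unitary on $\T\setminus\cS$, and its inverse is regular on $\overline\D\setminus\cS$;
\item $f^{\cS}$ is unitary on $\T\cap\cS$, and its inverse is regular on $\cS$.
\end{enumerate}
If $f$ is real and $\cS=\cS^*$, then $f_{\cS}$ is real. If the invertible values of $f$ lie in an algebraic group closed under $^\dagger$, then so do those of $f_{\cS}$.
\end{lemma}

We need the inverse problem only without reflection, but with arbitrary poles. We use a form of the dressing method \cite{ZS,TU}. Let $B$ be a real Blaschke product with $B(0)>0$ and zero set $Z$. Call $X$ \emph{admissible} if it is a real, symplectic, $\mathsf G$-valued function of bounded type, holomorphic at $0$, and $BX$ is holomorphic at the points of $Z$. We seek $\Theta$ such that
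\begin{itemize}
\item[(R1)] $\det\Theta=1$ and $B\Theta$ is inner;
\item[(R2)] $X\Theta^{-1}$ is holomorphic at the points of $Z$;
\item[(R3)] $\Theta(0)$ is upper triangular with positive diagonal.
\end{itemize}

\begin{proposition}\label{p:inverse}
For admissible $X$ this problem has a unique solution $\Theta[X]$. It is real and symplectic, and
\begin{equation}\label{e:Theta0}
\Theta(0)=\begin{pmatrix}p&\hat w/p\\0&1/p\end{pmatrix},\qquad B(0)\le p\le B(0)^{-1},\quad w\in\R^{2N},\quad |w|\le\sinh\big(2|\log B(0)|\big).
\end{equation}
Suppose that admissible $X_k$ converge to $X_\infty$ locally uniformly in a punctured neighborhood of each point of $Z$. Then $\Theta[X_k]$ converges on $\D\setminus Z$ to the unique solution of (R1)--(R3) for $X_\infty$.
\end{proposition}

\begin{proof}
The quotient of two solutions is a constant unitary matrix by (L), and it equals $I$ by (R3). This uses only $\det X=1$.

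For existence, choose a real scalar $h\in H^\infty$ with no zeros in $Z\cup\{0\}$ such that $f=hBX$ is contractive. By Lemma~\ref{l:factor}, $f_Z$ is inner and $\det f_Z=B^{2d}$. Hence $\Theta_1=f_Z/B$ is real and $\mathsf G$-valued, and it satisfies (R1) and (R2).

A positive definite element of an algebraic group has its Hermitian logarithm in the Lie algebra \cite{OV}. So $\Theta_1(0)^2$ is the exponential of a matrix \eqref{e:lie} with $K=0$, $s$ real and $x=y$ real. Such a matrix has a scalar square. Therefore $\Theta_1(0)^2$ has scalar diagonal blocks and off-diagonal blocks $\hat w$ with $w$ real. It equals $\Theta_0^T\Theta_0$ for a triangular matrix $\Theta_0\in\mathsf G$ of the form \eqref{e:Theta0}. Then $\Theta=\Theta_0\Theta_1(0)^{-1}\Theta_1$ solves the problem. It is symplectic, because it is $\mathsf G$-valued with determinant $1$ and is symplectic at $0$. By (R1), the spectrum of $\Theta_0^T\Theta_0$ lies in $[B(0)^2,B(0)^{-2}]$, which gives the bounds.

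Finally, the $B\Theta[X_k]$ form a normal family. Any limit is contractive with determinant $B^{2d}$, so it is inner. Condition (R3) passes to the limit by \eqref{e:Theta0}, and (R2) by uniform convergence on small circles. Uniqueness identifies the limit.
\end{proof}

\begin{proposition}\label{p:solution}
Let $X_{n,t}$ be admissible for all $(n,t)$, with $X_{n,t}D_{n,t}X_{0,0}^{-1}$ holomorphic at the points of $Z$. Define $u_{n-1}(t)$ to be the vector $w$ in \eqref{e:Theta0} for $\Theta_n=\Theta[X_{n,t}]$. Then $u$ is an $\ell^2$ solution of \eqref{e:u}, and $L_n\Theta_n=\Theta_{n+1}\Lambda$.
\end{proposition}

We call such solutions \emph{reflectionless}.

\begin{proof}
The function $O=\Theta_{n+1}\Lambda\Theta_n^{-1}\Lambda^{-1}$ is holomorphic at $Z$ by (R2) and at $0$ by (R3). By (L) it is constant. It is real, orthogonal and symplectic, so it commutes with $\Omega$, and $Oe_1=\Omega Oe_2$. Evaluation at $0$ gives $Oe_2=(p_n/p_{n+1})(e_1\hat u_n+e_2)$. Thus $p_n/p_{n+1}=\rho_n$ and $O\Lambda=L_n$. In particular $\prod_n\rho_n\ge B(0)^2$, so $u(t)$ is bounded in $\ell^2$.

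Suppose that $Z$ is finite, so that $\Theta_n$ is rational. The space of rows $H^2B\Theta_n$ consists of the $\xi\in H^2$ for which $\xi D_{n,t}(B\Theta[X_{0,0}])^{-1}$ is holomorphic at $Z$. It has constant finite codimension and depends smoothly on $t$. Projecting the constant rows onto it gives $(B\Theta_n)(0)^\dagger B\Theta_n$. By Cholesky factorization, $\Theta_n$ is smooth in $t$. Put
\[
\widetilde V_n=(\partial_t\Theta_n)\Theta_n^{-1}+(\lambda-\lambda^{-1})\Theta_ne_1e_1^T\Theta_n^{-1}.
\]
This is holomorphic on $\overline\D$, apart from a simple pole at $0$, and it is skew-Hermitian on $\T$. So $\widetilde V_n=\lambda^{-1}U_1+U_0-\lambda U_1^\dagger$ with $U_0^\dagger=-U_0$.

From \eqref{e:Theta0} and $\Theta_ne_1=\lambda L_n^{-1}\Theta_{n+1}e_1$, the blocks of $\Theta_n$ satisfy
\begin{equation}\label{e:xy}
x:=\Theta_{12}\Theta_{22}^{-1}=\hat u_{n-1}+\mathcal O(\lambda),\qquad y:=\Theta_{21}\Theta_{11}^{-1}=\lambda\hat u_n+\mathcal O(\lambda^2).
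\end{equation}
Also $\Theta_ne_1e_1^T\Theta_n^{-1}=(e_1+e_2y)(1-xy)^{-1}(e_1^T-xe_2^T)$. Hence $U_1=e_1(\hat u_{n-1}e_2^T-e_1^T)$, and the lower left block of $U_0$ is $-\hat u_n$. The diagonal blocks of $U_0$ are $-\hat u_{n-1}\hat u_n$ and $\hat u_n\hat u_{n-1}$ up to real scalars, so by skewness both equal $K_n$. Thus $\widetilde V_n=V_n$, and compatibility gives \eqref{e:u}.

An infinite $Z$ is exhausted by finite symmetric subsets. The normal family argument of Proposition~\ref{p:inverse} shows that the corresponding solutions converge pointwise to $u$. They are uniformly bounded, so $u$ satisfies the integrated form of \eqref{e:u}.
\end{proof}

\subsection{Explicit soliton and breather solutions}

An eigenvalue $\mu$ is \emph{elementary} if $a^{-1}$ has a simple pole there. The residue of $\Phi a^{-1}$ is then annihilated by $Y^T\Omega$, so its columns lie in the range of $Y(\mu)$. By \eqref{e:M},
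\begin{equation}\label{e:res}
\Res_\mu\,\Phi_{n,t}a^{-1}=E_{n,t}(\mu)\,Y_{n,t}(\mu)\,\hat c,\qquad c\in\C^{2N}\setminus\{0\}.
\end{equation}
The constant has the form $\hat c$, as was found in \cite{TUW}. Here this holds because for large $n$ it is a multiple of the residue of $M_{11}^{-1}M_{12}$; see \eqref{e:gauss}. We call $c$ the \emph{norming vector}. The norming vector of $\mu^*$ is $c^*$.

Conversely, take finitely many distinct $\lambda_j\in\D\setminus\{0\}$ and vectors $c_j\ne0$, such that the set of pairs $(\lambda_j,c_j)$ is closed under conjugation. Put $C_j=E_{n,t}(\lambda_j)\hat c_j$. Proposition~\ref{p:solution} applies to
\begin{equation}\label{e:X0}
X_{n,t}=I+\sum_j\frac{e_1C_je_2^T}{\lambda-\lambda_j},
\end{equation}
and we call the result a \emph{multi-breather}.

For this solution $M_{n,t}=\Theta_n$. Indeed, $\Theta_n\to I$ as $n\to+\infty$, so $\Theta_ne_1=Y_{n,t}$ by \eqref{e:jost}. Off $Z\cup\{0\}$, the matrix $\Phi_{n,t}^T\Omega\Theta_ne_2$ is proportional to $\lambda^n$ and bounded as $n\to-\infty$, so it vanishes. Hence $\Theta_ne_2$ is a right multiple of $\Phi_{n,t}$, and $Y^T\Omega\Theta_ne_2=I$ shows that the multiplier is $a^{-1}$. It follows that $a$ is unitary on $\T$ and that $Ba^{-1}=\lim_{n\to-\infty}Be_2^T\Theta_ne_2$ is bounded. So $a$ is rational and inner, with elementary eigenvalues $\lambda_j$ and norming vectors $c_j$.

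Since $\Theta_n$ is real, symplectic and unitary on $\T$, we have $\Theta_n(1/\lambda)=\Omega\Theta_n(\lambda)\Omega^{-1}$. Therefore $\Theta_ne_2=p_ne_2+\sum_k\Theta_n(\lambda_k)e_1C_k/(\lambda-\lambda_k)$. Evaluate this at $1/\lambda_j$, put $x_j=\Theta_{11}(\lambda_j)/p_n$, and use \eqref{e:xy}. The result is
\begin{equation}\label{e:system}
x_j+\sum_{k,l}g_{jk}g_{kl}\,x_lC_lC_k=I,\qquad \hat u_n=-\sum_jx_jC_j,\qquad g_{jk}=\frac{\lambda_j}{1-\lambda_j\lambda_k}.
\end{equation}
The system is uniquely solvable, because $(g_{jk}C_k)$ has the same nonzero spectrum as the real symmetric Hankel matrix $(\sum_k\lambda_k^{r+s+1}C_k)_{r,s\ge0}$.

For a single real eigenvalue $\mu=\pm e^{-\eta}$, put $w=E_{n,t}(\mu)c$. We obtain the \textbf{real soliton}
\[
u_n=-\frac{w}{1+|w|^2/(4\sinh^2\eta)} .
\]
For a single pair $\lambda_1=\mu=e^{-\eta+i\kappa}$, $\lambda_2=\mu^*$, with $w$ as before, put $\chi=\mu^2(w\cdot w)/(1-\mu^2)^2$ and $s=\sin\kappa/\sinh\eta$. Then (compare \cite{TUW,COP})
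\begin{equation}\label{e:one}
u_n=-\frac{2\re[(1-s^2\chi^*)w]}{F},\qquad F=1+\frac{|w|^2}{2\sinh^2\eta}+2\re\chi+s^4|\chi|^2 .
\end{equation}
To check this, substitute $Fx_1=1+g_{22}(g_{22}-g_{12})C_2^2-g_{12}(g_{11}-g_{21})C_2C_1$, and the same expression with $1\leftrightarrow2$, into \eqref{e:system}.

If $c\cdot c\ne0$, then $\hat c$ is invertible and \eqref{e:one} is a \textbf{composite breather}. If $c\cdot c=0$, then $\hat c$ has rank $d/2$ and \eqref{e:one} is a \textbf{fundamental breather},
\[
q_n=-i^nF^{-1}\big[E_{n,t}(\mu)\,\bp(c)+E_{n,t}(\mu)^*\,\bp(c^*)\big].
\]
Its two polarizations are orthogonal, since $\bp(c^*)^\dagger\bp(c)=c\cdot c$. It is a \textbf{fundamental soliton} when one of them vanishes. So only two ranks occur for any $N$, rather than the $N$ ranks anticipated in \cite[Section~6]{COP}.

\section{Transmission coefficients and their factorization}

Let $a[\mu,c]$ be the coefficient $a$ of the single soliton or breather with data $(\mu,c)$. Define a $2N\times2N$ matrix function $S[\mu,c]$ by
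\[
a[\mu,c]^T\,\hat x\;a[\mu,c]=\hat y,\qquad y=S[\mu,c]\,x .
\]
We use the notation
\[
\varphi_\mu(\lambda)=\frac{|\mu|}{\mu}\,\frac{\mu-\lambda}{1-\mu^*\lambda},\qquad
r(\lambda)=\frac{\varphi_\mu(\lambda)}{\varphi_{\mu^*}(\lambda)}=\frac{\lambda+1/\lambda-\mu-1/\mu}{\lambda+1/\lambda-\mu^*-1/\mu^*}.
\]

\begin{proposition}\label{p:one}
For a real soliton $a[\mu,c]=\varphi_\mu$ and $S[\mu,c]=\varphi_\mu^2$. For a composite breather $a[\mu,c]=\varphi_\mu\varphi_{\mu^*}$ and $S[\mu,c]=(\varphi_\mu\varphi_{\mu^*})^2$. For a fundamental breather or soliton, with $\Pi=\hat c\hat c^\dagger/(2|c|^2)$,
\begin{equation}\label{e:S}
a[\mu,c]=\varphi_\mu(I-\Pi)+\varphi_{\mu^*}\Pi,\qquad
S[\mu,c]=\varphi_\mu\varphi_{\mu^*}\Big[I+(r-1)\frac{cc^\dagger}{|c|^2}+(r^{-1}-1)\frac{c^*c^T}{|c|^2}\Big].
\end{equation}
\end{proposition}

\begin{proof}
In the fundamental case $\hat c^2=0$ and $\hat c\hat c^\dagger+\hat c^\dagger\hat c=2|c|^2$. So $\Pi$ is the orthogonal projection onto $\ker\hat c$, and $\Pi^T=I-\Pi$.

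In each case let $\tilde a$ be the claimed expression. By \eqref{e:res}, the residue of $a^{-1}$ at $\mu$ has kernel $\ker\hat c$. The same is true of $\tilde a^{-1}$. Hence $a^{-1}\tilde a$ and $\tilde a^{-1}a$ are holomorphic at $\mu$, and likewise at $\mu^*$. By (L) and positivity at $0$, $a=\tilde a$.

In the fundamental case $\Pi\hat c=\hat c=\hat c(I-\Pi)$, so $Sc=\varphi_\mu^2c$. Similarly $Sc^*=\varphi_{\mu^*}^2c^*$. If $x\cdot c=x\cdot c^*=0$, then $\hat x$ commutes with $\Pi$, and $Sx=\varphi_\mu\varphi_{\mu^*}x$.
\end{proof}

Now consider a multi-breather with data $(\mu_j,c_j)$, $j=1,\dots,J$, and their conjugates. The sets $Z_j=\{\mu_j,\mu_j^*\}$ are disjoint. For $\cI\subset\{1,\dots,J\}$ and $j\notin\cI$, put
\[
Z_{\cI}=\bigcup_{i\in\cI}Z_i,\qquad \alpha_{\cI}=(a^T)_{Z_{\cI}},\qquad \hat c_j^{\,\cI}=\alpha_{\cI}(\mu_j)\,\hat c_j\,\alpha_{\cI}(\mu_j)^T .
\]

\begin{proposition}\label{p:product}
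For $j\notin\cI$ and $i\notin\cI\cup\{j\}$,
\begin{equation}\label{e:rec}
\alpha_{\cI\cup\{j\}}=a[\mu_j,c_j^{\cI}]^T\alpha_{\cI},\qquad c_i^{\cI\cup\{j\}}=S[\mu_j,c_j^{\cI}](\mu_i)\,c_i^{\cI}.
\end{equation}
\end{proposition}

\begin{proof}
Let primes refer to the single breather $(\mu_j,c_j^{\cI})$. At $Z_j$, the function $M\diag(\alpha_{\cI}^{-1},\alpha_{\cI}^T)$ satisfies the same residue condition as $M'$. So it equals $\Xi M'$, with $\Xi$ holomorphic and invertible at $Z_j$. The second block columns give
\[
\Phi\,(a^{-1}\alpha_{\cI}^Ta')=\Xi\Phi'.
\]
Both $\Phi$ and $\Xi\Phi'$ have rank $d$ at $Z_j$, so $a^{-1}\alpha_{\cI}^Ta'$ is holomorphic and invertible there. The same holds at $Z_{\cI}$, by the definition of $\alpha_{\cI}$. Thus $a'^T\alpha_{\cI}$ has the properties that characterize $\alpha_{\cI\cup\{j\}}$ in Lemma~\ref{l:factor}. The second identity follows from the first.
\end{proof}

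\section{Long-time asymptotics and collision laws}

\subsection{General square summable solutions}

The \emph{velocity} of $\lambda=e^{-\eta+i\kappa}\in\overline\D\setminus\{0\}$ is
\begin{equation}\label{e:v}
v(\lambda)=-2\,\frac{\sinh\eta}{\eta}\cos\kappa,\qquad\text{so that}\qquad |E_{n,t}(\lambda)|=|\lambda|^{\,n-v(\lambda)t}.
\end{equation}
On $\T$ it is the group velocity $-2\cos\kappa$. An \emph{atom} is a point mass of the singular measure of $\det a$. We call $\nu$ \emph{resonant} if it is the velocity of both an eigenvalue and an atom.

The resonant velocities form an at most countable subset of $[-2,2]$. There are none for exponentially decaying data, since $a$ then continues analytically across $\T$. There are none for $\ell^1$ data with $\det a\ne0$ on $\T$, since $a$ is then continuous on $\overline\D$.

For $\nu\in[-\infty,\infty]$ let $Z_\nu$ be the set of eigenvalues with velocity $\nu$. Let $B_\nu$ be their Blaschke product, with the multiplicities they have in $\det a$. Define
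\begin{equation}\label{e:alpha}
\cR_\nu^\pm=\{\lambda\in\overline\D\setminus\{0\}:\pm(v(\lambda)-\nu)>0\},\qquad \alpha_\nu^\pm=(a^T)_{\cR_\nu^\pm}.
\end{equation}
By Lemma~\ref{l:factor}, $\alpha_\nu^\pm$ is real, $\mathsf H$-valued and invertible on $Z_\nu$. Its value at $0$ is positive definite with a scalar square, so it is a positive scalar. Hence
\[
X_{n,t}^{\nu,\pm}=M_{n,t}\diag\big((\alpha_\nu^\pm)^{-1},(\alpha_\nu^\pm)^T\big)
\]
satisfies the hypotheses of Proposition~\ref{p:solution} with $B=B_\nu$. Let $u^{\nu,\pm}$ be the resulting reflectionless solution. It is zero if $Z_\nu$ is empty.

\begin{theorem}\label{t:main}
Let $N\ge1$, and let $u$ be any $\ell^2$ solution of \eqref{e:u}.
\begin{enumerate}
\item If $t_k\to\pm\infty$ and $n_k/t_k\to\nu$, where $\nu$ is not resonant, then $u_{n_k}(t_k)-u_{n_k}^{\nu,\pm}(t_k)\to0$.
\item The series $\sum_\nu u_n^{\nu,\pm}(t)$ converges absolutely and uniformly in $(n,t)$. If no velocity is resonant, then
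\begin{equation}\label{e:resolution}
\lim_{t\to\pm\infty}\ \sup_{n\in\mathbb Z}\Big|u_n(t)-\sum_\nu u_n^{\nu,\pm}(t)\Big|=0 .
\end{equation}
\item Suppose that $Z_\nu$ consists of finitely many elementary eigenvalues $\mu_j$, with norming vectors $c_j$. Then $u^{\nu,\pm}$ is the multi-breather with data $(\mu_j,c_j^\pm)$, where
\begin{equation}\label{e:law}
\hat c_j^{\,\pm}=\alpha_\nu^\pm(\mu_j)\,\hat c_j\,\alpha_\nu^\pm(\mu_j)^T .
\end{equation}
In particular, no interaction turns a fundamental breather into a composite one, or conversely.
\end{enumerate}
\end{theorem}

\begin{proof}
For part 3, note that $X^{\nu,\pm}_{n,t}$ satisfies \eqref{e:res} at $Z_\nu$ with the constants \eqref{e:law}. So it has the same $\Theta$ as the function \eqref{e:X0} built from them. The rank of $\hat c_j$ is preserved because $\alpha_\nu^\pm(\mu_j)$ is invertible.

Now let $t_k\to\pm\infty$ and $n_k/t_k\to\nu$. In view of \eqref{e:M}, we prove part 1 at the sites $n_k-1$, which is equivalent. A subscript $k$ means evaluation at $(n_k,t_k)$. Write $\cR=\cR_\nu^\pm$, $\cL=\cR_\nu^\mp$, $\alpha=\alpha_\nu^\pm$ and $X=X^{\nu,\pm}$. By \eqref{e:v}, on each compact subset of $\cL$ we have $|E_k|\le1$ for large $k$, and $E_k\to0$ on $\cL\cap\D$. The same holds for $E_k^{-1}$ on $\cR$.

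It is enough to argue along subsequences. By Montel's theorem we may assume that $Y_k\to Y_\infty$ and $\Phi_k\to\Phi_\infty$, locally uniformly in $\D$ and weakly in $L^2(\T)$. The identities
\begin{equation}\label{e:limid}
Y_\infty^T\Omega\Phi_\infty=a,\qquad Y_\infty^T\Omega Y_\infty=\Phi_\infty^T\Omega\Phi_\infty=0
\end{equation}
hold in $\D$, and therefore on $\T$.

\medskip\noindent\emph{Step 1: boundary values of the limit.}
Take a compact arc in $\cL\cap\T$ and a Laurent polynomial $g$. By Cauchy's theorem, the integral of $gE_kY_k\,d\lambda$ over the arc equals its integral over a path in $\cL\cap\D$ with the same endpoints. The latter tends to $0$ by dominated convergence. So $E_kY_k\to0$ weakly on the arc, and \eqref{e:bdry} gives $\Phi_\infty=-\Omega Y_\infty^*a$ there. Inserting this into \eqref{e:limid} yields $Y_\infty^TY_\infty^*a=a$. Consequently
\begin{equation}\label{e:left}
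Y_\infty^\dagger Y_\infty=I,\qquad Y_\infty^\dagger\Phi_\infty=0,\qquad \Phi_\infty^\dagger\Phi_\infty=a^\dagger a\qquad\text{on }\cL\cap\T .
\end{equation}
In the same way $Y_\infty=\Omega\Phi_\infty^*a^T$ on $\cR\cap\T$, and
\begin{equation}\label{e:right}
Y_\infty^\dagger Y_\infty=(a^T)^\dagger a^T,\qquad Y_\infty^\dagger\Phi_\infty=0,\qquad \Phi_\infty^\dagger\Phi_\infty=I\qquad\text{on }\cR\cap\T .
\end{equation}

\medskip\noindent\emph{Step 2: $\Phi_\infty a^{-1}$ is regular on $\cL$, and $Y_\infty(a^T)^{-1}$ is regular on $\cR$.}
Fix $m\in\mathbb Z$. By \eqref{e:M} and $M^{-1}=-\Omega M^T\Omega$,
\begin{equation}\label{e:Q}
Q_k:=T_kT_{m,0}^{-1}=\Phi_ka^{-1}Y_{m,0}^T\Omega-E_{n_k-m,t_k}\,Y_k(a^T)^{-1}\Phi_{m,0}^T\Omega .
\end{equation}
Let $\zeta\in\cL$, and choose $\epsilon>0$ such that $\{\lambda\in\overline\D:|\lambda-\zeta|\le2\epsilon\}\subset\cL$. For large $k$ we have $\|Q_k\|\le2/|\det a|$ on this set.

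The function $Q_k$ is holomorphic across $\T$ and unitary on $\T$. So $\log^+\|Q_k\|$, extended by zero outside $\D$, is subharmonic in $\C\setminus\{0\}$. The area mean inequality gives
\[
\log^+\|Q_k(\lambda)\|\le\frac1{\pi\epsilon^2}\int_\D\log\frac2{|\det a|}\,dA<\infty\qquad(\lambda\in\D,\ |\lambda-\zeta|<\epsilon).
\]
This bound depends on neither $k$ nor $m$. Let $k\to\infty$ in \eqref{e:Q}, and then let $m\to+\infty$, so that $Y_{m,0}\to e_1$. We find that $\Phi_\infty a^{-1}$ is bounded near $\zeta$.

Local boundedness excludes poles. It also excludes singular mass in the denominator. Indeed, for a scalar $f\not\equiv0$ of bounded type, the measures $\log|f(\varrho e^{i\theta})|\,d\theta/2\pi$ converge weakly as $\varrho\to1$. The positive singular part of the limit is the singular measure of the reduced denominator, and it vanishes on any open arc near which $f$ is bounded.

On $\cR$, apply the same argument to $Q_k/E_{n_k-m,t_k}$ and let $m\to-\infty$.

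\medskip\noindent\emph{Step 3: identification of the limit.}
Write $a=\alpha^T\beta$, where $\beta^T=(a^T)^{\cR}$. The $X_k$ converge to the symplectic function
\[
X_\infty=(Y_\infty\alpha^{-1},\ \Phi_\infty\beta^{-1}).
\]
The set $\cL\cup\cR$ omits at most two points of $\T$. The factor $\alpha$ is unitary on $\cL\cap\T$, and $\beta$ is unitary on $\cR\cap\T$. By \eqref{e:left} and \eqref{e:right}, $X_\infty$ is therefore unitary on $\T$.

The first block column is regular off $\cR$ by Lemma~\ref{l:factor}. It equals $Y_\infty(a^T)^{-1}\beta^T$, so by Step~2 it is regular on $\cR$ as well. The second block column is regular on $\cR$ by Lemma~\ref{l:factor}. It equals $\Phi_\infty a^{-1}\alpha^T$, so it is regular on $\cL$ as well. The last expression also shows that $B_\nu X_\infty$ is regular on all of $\overline\D$, except possibly at atoms of velocity $\nu$.

Suppose that there is no such atom. Then $B_\nu X_\infty$ is inner, so $\Theta=X_\infty$ solves (R1)--(R3) for $X_\infty$. By Proposition~\ref{p:inverse}, $\Theta[X_k](0)$ and $X_k(0)$ both converge to $X_\infty(0)$. The quotients of their upper right and lower right blocks are $\hat u^{\nu,\pm}_{n_k-1}(t_k)$ and $\hat u_{n_k-1}(t_k)$, respectively. This proves part 1 in this case.

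Suppose instead that there is an atom of velocity $\nu$. Since $\nu$ is not resonant, $Z_\nu$ is empty. Consider the projections
\begin{equation}\label{e:P}
P_k=M_ke_2e_2^TM_k^{-1},\qquad P_k(0)=\begin{pmatrix}0&\hat u_{n_k-1}(t_k)\\0&1\end{pmatrix}.
\end{equation}
Their limit $P_\infty=X_\infty e_2e_2^TX_\infty^{-1}$ is an orthogonal projection on $\T$ and is regular away from those atoms. By Lemma~\ref{l:atom} in Appendix~B, it is regular at the atoms too. By (L) it is a constant Hermitian matrix. Then \eqref{e:P} forces $u_{n_k-1}(t_k)\to0$, which completes part 1.

\medskip\noindent\emph{Step 4: summation over velocities.}
We have $\sum_\nu|\log B_\nu(0)|\le|\log\det a(0)|$. By \eqref{e:Theta0}, the series in part 2 converges absolutely and uniformly.

Keep the sequence above, and let $\nu'\ne\nu$. By Proposition~\ref{p:inverse}, $\Theta[X_k^{\nu',\pm}]$ has a limit $\Theta'$. By (R2), $P'=\Theta'e_2e_2^T\Theta'^{-1}$ is conjugate to $P_\infty$ by a matrix that is holomorphic and invertible at $Z_{\nu'}$. Since $Z_{\nu'}\subset\cL\cup\cR$, Step~3 shows that $P_\infty$ is holomorphic there. So $P'$ is regular on $\overline\D$, and it is constant by (L). As in \eqref{e:P}, it follows that $u^{\nu',\pm}_{n_k-1}(t_k)\to0$.

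If \eqref{e:resolution} failed, it would fail along a sequence of sites $n_k-1$ and times $t_k$ with $n_k/t_k\to\nu\in[-\infty,\infty]$. Part 1, the preceding paragraph and dominated convergence rule this out.
\end{proof}

\subsection{Explicit polarization maps}

For a multi-breather, the factors \eqref{e:alpha} are among the $\alpha_{\cI}$ of Section~3. Theorem~\ref{t:main} and Proposition~\ref{p:product} therefore give the following.

\begin{corollary}\label{c:J}
Consider a multi-breather with data $(\mu_j,c_j)$ of any types, where $v(\mu_1)<\dots<v(\mu_J)$. As $t\to\pm\infty$ it approaches, uniformly in $n$, the sum of the single solitons and breathers $(\mu_j,c_j^\pm)$. With $S_i^\pm=S[\mu_i,c_i^\pm]$ as in Proposition~\ref{p:one}, these are given recursively by
\begin{equation}\label{e:J}
c_j^-=S_{j-1}^-(\mu_j)\cdots S_1^-(\mu_j)\,c_j,\qquad c_j^+=S_{j+1}^+(\mu_j)\cdots S_J^+(\mu_j)\,c_j .
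\end{equation}
For $J=2$, the outgoing vectors are obtained from the incoming ones by
\begin{equation}\label{e:two}
c_2^+=S[\mu_1,c_1^-](\mu_2)^{-1}c_2^-,\qquad c_1^+=S[\mu_2,c_2^+](\mu_1)\,c_1^- .
\end{equation}
\end{corollary}

\paragraph{Composite breathers and real solitons.}
For these $S$ is a scalar. In any number of components, they change only the position and phase of a wave that passes through them.

\paragraph{A fundamental soliton and a fundamental breather.}
Let $x=c_1^-$ satisfy $\bp(x)=0$. Let $c=c_2^+$ be a fundamental breather with both polarizations nonzero. By \eqref{e:S}, $\bp(c_1^+)$ is a nonzero multiple of
\[
(r-1)\big(\bp(x^*)^\dagger\bp(c^*)\big)\,\bp(c)+(r^{-1}-1)\big(\bp(x^*)^\dagger\bp(c)\big)\,\bp(c^*),\qquad r=r(\mu_1)\ne1 .
\]
So the soliton acquires the second carrier unless its polarization is orthogonal to both polarizations of the breather. This exception is possible exactly when $N\ge3$.

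\paragraph{Two components.}
For $N=2$, a half-spin representation and a diagonal gauge transformation turn $L_n$ into the $4\times4$ Lax matrix of \cite{APT,COP}, with $\lambda=-iz^2$. The octet of $z_j$ corresponds to $\mu_j=i/z_j^2$, its conjugate and their inverses. Matching the tails as $n\to+\infty$ relates their norming constant $\mathbf C_j=(\boldsymbol\gamma,\boldsymbol\varepsilon)$ to $c_j$:
\[
\bp(c_j^*)^*=2z_j^{-2}\boldsymbol\gamma,\qquad \bp(c_j)=2z_j^{-2}(\varepsilon_2,-\varepsilon_1)^T,\qquad c_j\cdot c_j=4z_j^{-4}\det\mathbf C_j .
\]
If $\mathbf C_j=\boldsymbol\gamma\boldsymbol\delta^\dagger$, then $c_j^*$ corresponds to a matrix $\boldsymbol\gamma'\boldsymbol\delta'^\dagger$ with $\boldsymbol\gamma'\perp\boldsymbol\gamma$ and $\boldsymbol\delta'\perp\boldsymbol\delta$. Comparing eigenvalues shows that \eqref{e:S} acts on norming constants by
\[
\mathbf C\mapsto\varphi_{\mu_j^*}^2\Big[I+(r-1)\frac{\boldsymbol\gamma\boldsymbol\gamma^\dagger}{|\boldsymbol\gamma|^2}\Big]\,\mathbf C\,\Big[I+(r-1)\frac{\boldsymbol\delta\boldsymbol\delta^\dagger}{|\boldsymbol\delta|^2}\Big].
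\]
At $\mu_i$ this is $\mathbf c_{\rm FB}(z_i)\mathbf C\,\mathbf a_{\rm FB}(z_i)$ in the notation of \cite{COP}. Thus \eqref{e:two} reduces to the law assumed in \cite[Section~4.3]{COP}. The composite case agrees as well, once $\mathbf a_{\rm CB}$ is normalized to equal $I$ at $z=\infty$. The formula in the arXiv version of \cite{COP} has the value $|z_j|^{-4}$ there.

\section{Refactorization and Yang--Baxter maps}

Let $\mathcal X_\mu=\C^{2N}\setminus\{0\}$ for nonreal $\mu$, and $\mathcal X_\mu=\R^{2N}\setminus\{0\}$ for real $\mu$. Formula \eqref{e:two} defines a map
\[
R(\mu_1,\mu_2):(c_1^-,c_2^-)\mapsto(c_1^+,c_2^+)
\]
of $\mathcal X_{\mu_1}\times\mathcal X_{\mu_2}$ to itself whenever $Z_1\cap Z_2=\emptyset$. It acts on positions and phases as well as on polarizations. Write $R_{ij}$ for $R(\mu_i,\mu_j)$ acting on the factors $i$ and $j$ of a product.

\begin{theorem}\label{t:YB}
For every $N$, and for solitons and breathers of any types,
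\[
R_{12}R_{13}R_{23}=R_{23}R_{13}R_{12},\qquad R_{21}R_{12}=\mathrm{id},\qquad
a[\mu_1,c_1^-]\,a[\mu_2,c_2^-]=a[\mu_2,c_2^+]\,a[\mu_1,c_1^+].
\]
The map $(c_j^-)\mapsto(c_j^+)$ of Corollary~\ref{c:J} is the composition of the $J(J-1)/2$ maps $R_{ij}$, $i<j$. They may be taken in any order that reverses the list $(1,\dots,J)$ by exchanges of neighbors.
\end{theorem}

\begin{proof}
Fix a multi-breather. To an ordering of $\{1,\dots,J\}$ assign the state $(c_j^{\cI_j})_j$, where $\cI_j$ is the set of predecessors of $j$. By \eqref{e:rec}, the map from $(c_j)$ to this state is triangular and bijective. So every state arises from some multi-breather.

Suppose that $i$ immediately precedes $j$, and let $\cI=\cI_i$. Exchanging $i$ and $j$ replaces $(c_i^{\cI},c_j^{\cI\cup\{i\}})$ by $(c_i^{\cI\cup\{j\}},c_j^{\cI})$ and leaves the other entries unchanged. By \eqref{e:rec}, this is $R_{ij}$. Hence a composition of such maps depends only on the initial and final orderings.

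This gives the first two identities. It also gives the last assertion, because $(c_j^-)$ and $(c_j^+)$ are the states of $(1,\dots,J)$ and $(J,\dots,1)$. For $J=2$, both products of transmission coefficients equal $\alpha_{\{1,2\}}^T=a$.
\end{proof}

The link between refactorization and Yang--Baxter maps is well known \cite{TU,GV}. As a function of $\lambda+1/\lambda$, the bracket in \eqref{e:S} is a simple element of an orthogonal loop group, of the kind used in \cite{Bu}. What Theorem~\ref{t:main} adds is that these maps govern the actual dynamics of \eqref{e:idm}.

For fundamental breathers, $R$ descends to the quadric $\{c\cdot c=0\}\subset\mathbb{CP}^{2N-1}$. For $N=2$ the quadric is $\mathbb{CP}^1\times\mathbb{CP}^1$, and $R$ splits into the two trigonometric maps of \cite{COP}, one for $\boldsymbol\gamma$ and one for $\boldsymbol\delta$.

\section{Concluding remarks}

For every $N$, the interactions of breathers with each other and with radiation are described by the single formula \eqref{e:law}. Without radiation it reduces to the finite products \eqref{e:J}. With radiation, $\alpha_\nu^\pm$ is determined by $a$ through a matrix factorization, for which we have no closed form in general.

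Two questions remain. First, \eqref{e:resolution} carries no rate, and we have not described the profile of the radiation. No uniform rate holds in $\ell^2$ even for the linearized equation, but for weighted data the methods of \cite{CFW,HLS} may provide one. Second, at a resonant velocity the argument does not determine how the atom divides between the two sides of the breather. We make no claim about the asymptotic parameters at such a velocity.

\appendix

\section{Jost functions and spectral factors}

\paragraph{Proof of Proposition~\ref{p:direct}.}
The factors $L_n$ and $\lambda L_n^{-1}$ are real polynomials in $\lambda$, unitary on $\T$, and each multiplies the form $\Omega$ by $\lambda$. Let $\Phi^{(m)}=L_{n-1}\cdots L_me_2$. For $m'<m$, the mean of $\Phi^{(m)\dagger}\Phi^{(m')}$ over $\T$ is the value of $e_2^TL_{m-1}\cdots L_{m'}e_2$ at $0$, namely $\prod_{m'\le k<m}\rho_k$. This tends to $1$ as $m\to-\infty$. So $\Phi^{(m)}$ is Cauchy in $H^2$, and $\Phi_{n,t}\to e_2$ as $n\to-\infty$. The same argument applies to $Y$.

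At $\lambda=0$ the products give $Y_{n,t}=\pi_ne_1$ and $\Phi_{n,t}=(\prod_{k<n}\rho_k)(e_1\hat u_{n-1}+e_2)$. For $\lambda\ne0$ the ranks do not depend on $n$, so they equal $d$.

Let $W_m=T_{m,t}T_{m,0}^{-1}$. As $|m|\to\infty$, $u_m\to0$ uniformly on compact time intervals, so $W_m\to D_{0,t}$. For $0<|\lambda|<1$,
\[
T_{n,t}\,L_{-1}(0)\cdots L_m(0)\,e_2=L_{n-1}(t)\cdots L_m(t)\,W_me_2 ,
\]
where the arguments denote time. The $L_k$ are contractions, so letting $m\to-\infty$ gives $T_{n,t}\Phi_{0,0}=\Phi_{n,t}$. Likewise $T_{n,t}Y_{0,0}=E_{n,t}Y_{n,t}$. Parts 1 and 2 follow.

On $\T$ the matrices $(Y,-\Omega Y^*)$ and $(\Omega\Phi^*,\Phi)$ are unitary, and $Y_{n,t}^\dagger\Phi_{n,t}=E_{n,t}b$. Expanding $\Phi$ and $Y$ in these bases gives \eqref{e:bdry}.

For part 3 we use the following property of $g\in\mathsf G$, which holds whenever the inverted block is invertible:
\begin{equation}\label{e:gauss}
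g_{22}^{-1}\in\mathsf H,\qquad g_{12}g_{22}^{-1}\ \text{and}\ g_{11}^{-1}g_{12}\ \text{have the form}\ \hat x .
\end{equation}
By \eqref{e:lie}, every $g$ near the identity is a product of a block upper unipotent, a block diagonal and a block lower unipotent element of $\mathsf G$. It is also such a product in the reverse order. This proves \eqref{e:gauss} near the identity. The conditions are algebraic and $\mathsf G$ is irreducible, so they hold in general.

If $u$ is supported in $[-m,m)$, put $g=L_{m-1}\cdots L_{-m}$. Then $a=g_{22}\in\mathsf H$ and $M_m=I+e_1g_{12}g_{22}^{-1}e_2^T\in\mathsf G$. The recursion $M_n=L_n^{-1}M_{n+1}\Lambda$ gives $M_n\in\mathsf G$ for all $n$. A general $u$ follows by truncation, since both groups are closed. \qed

\paragraph{Proof of Lemma~\ref{l:factor}.}
We use two classical theorems \cite{H,RR}. The Beurling--Lax theorem says that a closed shift-invariant subspace of full rank in the space $H^2$ of row vectors equals $H^2\theta$ with $\theta$ inner. The Wiener--Masani theorem says that a bounded positive matrix function $w$ on $\T$ with $\log\det w\in L^1$ equals $O^\dagger O$, where $O\in H^\infty$ and $\det O$ is outer.

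Write $f=f_of_i$ with $f_i$ inner and $\det f_o$ outer. Split $\det f_i=jh$ into scalar inner functions, with $j$ carried by $\cS$ and $h$ by its complement. The closure of $H^2f_i+jH^2$ equals $H^2\theta$ for some inner $\theta$. So $f_i\theta^{-1}$ and $j\theta^{-1}$ lie in $H^\infty$. Since $jhI=(\operatorname{adj}f_i)f_i$, multiplication by $h$ maps this space into $H^2f_i$. So $h\theta f_i^{-1}\in H^\infty$ as well.

Let $w=f^\dagger f$ on $\T\cap\cS$ and $w=I$ on $\T\setminus\cS$. Factor $\theta w\theta^\dagger=O^\dagger O$, and choose the free unitary constant so that $f_{\cS}=O\theta$ is positive definite at $0$. Then $f_{\cS}^\dagger f_{\cS}=w$, and $f_{\cS}^{-1}=\theta^{-1}O^{-1}$ is regular off $\cS$.

The function $f^{\cS}=f_o(f_i\theta^{-1})O^{-1}$ is regular on $\overline\D$. It is contractive on $\T$, because $f^\dagger f\le w$, and it is unitary on $\T\cap\cS$. Its inverse $O(\theta f_i^{-1})f_o^{-1}$ is regular on $\cS$. This proves existence.

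Given a second factorization, $\tilde f_{\cS}f_{\cS}^{-1}=(\tilde f^{\cS})^{-1}f^{\cS}$ is unitary on $\T$. Both it and its inverse are regular on $\overline\D$. By (L) and positivity at $0$, it equals $I$. Reality follows from this uniqueness.

Finally, let the invertible values of $f$ lie in an algebraic group $\mathsf K=\mathsf K^\dagger$. Let matrices $g$ act on polynomials of degree at most $\ell$ in a matrix variable by $(\pi(g)\psi)(\xi)=\psi(\xi g)$. In the Fock inner product, $\pi(g)^\dagger=\pi(g^\dagger)$. For large $\ell$, $\mathsf K$ is the stabilizer of the subspace of polynomials that vanish on $\mathsf K$. Since $\mathsf K=\mathsf K^\dagger$, it consists of the invertible $g$ for which $\pi(g)$ commutes with the orthogonal projection $\Pi$ onto this subspace. Therefore
\[
\Pi':=\pi(f_{\cS})\,\Pi\,\pi(f_{\cS})^{-1}=\pi(f^{\cS})^{-1}\,\Pi\,\pi(f^{\cS}).
\]
The first expression is regular off $\cS$ and is an orthogonal projection on $\T\setminus\cS$. The second has the same properties on $\cS$. By (L), $\Pi'$ is a constant Hermitian matrix. At $\lambda=0$ this says that $\Pi$ commutes with the square of the positive definite matrix $\pi(f_{\cS}(0))$, and hence with that matrix itself. So $\Pi'=\Pi$, and the invertible values of $f_{\cS}$ lie in $\mathsf K$. \qed

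\section{Atoms of the singular measure}

\begin{lemma}\label{l:atom}
Suppose that $|t_k|\to\infty$ and $n_k/t_k\to\nu\in\R$. Then any limit $P_\infty$ of the projections \eqref{e:P} is regular at each point $\zeta\in\T$.
\end{lemma}

\begin{proof}
In this proof $z=i(\zeta+\lambda)/(\zeta-\lambda)$, a prime means $d/dz$, and $\mathbb H=\{\im z>2\}$. For $f$ of bounded type in $\mathbb H$, let
\[
\tau(f)=\limsup_{y\to\infty}y^{-1}\log|f(iy)|
\]
be its mean type. For a matrix, take the maximum over the entries. We use these standard facts \cite[Chapter~1]{dB}. The type is finite for $f\not\equiv0$. For scalars, $\tau(fg)=\tau(f)+\tau(g)$ and $\tau(f+g)\le\max(\tau(f),\tau(g))$. Moreover,
\begin{equation}\label{e:PL}
|f|\le C\ \text{in }\mathbb H\quad\Longrightarrow\quad|f(z)|\le Ce^{\tau(f)(\im z-2)}\ \text{in }\mathbb H .
\end{equation}

A function $f$ of bounded type in $\D$ is regular at $\zeta$ exactly when $\tau(f)\le0$. Its derivative is of bounded type in $\mathbb H$, with $\tau(f')\le\tau(f)$. For bounded $f$ this follows from Cauchy's estimate, which also gives $\sup_{\mathbb H}|f'|\le\sup_\D|f|$. The general case follows from the quotient rule.

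We first find a block diagonal matrix $\mathcal A$, of bounded type in $\mathbb H$, such that
\begin{equation}\label{e:conn}
W_0:=(M_{0,0}'-M_{0,0}\mathcal A)M_{0,0}^{-1}\qquad\text{satisfies}\qquad\tau(W_0)\le0 .
\end{equation}
Apply Gaussian elimination over the field of functions of bounded type in $\D$, always choosing a pivot of largest type. Row operations give
\[
M_{0,0}=U\begin{pmatrix}1&\xi\\0&1\end{pmatrix}\Delta,\qquad \tau(U^{\pm1})\le0,\quad\Delta\ \text{block diagonal}.
\]
Row and column operations of the same kind diagonalize $\xi$, and they can be absorbed into $U$ and $\Delta$. So assume that $\xi=\diag(\xi_i)$. Put $\omega=\diag(\xi_i'/\xi_i)$, with entry $0$ when $\xi_i\equiv0$. Then $\tau(\omega)\le0$. The choice
\[
\mathcal A=\Delta^{-1}\Delta'+\Delta^{-1}\diag(0,\omega)\Delta\qquad\text{gives}\qquad W_0=U'U^{-1}-U\diag(0,\omega)U^{-1},
\]
which proves \eqref{e:conn}.

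Now differentiate $M_kD_k=T_kM_{0,0}$. Since $\mathcal A$ commutes with $D_k$,
\begin{equation}\label{e:W}
W_k:=(M_k'-M_k\mathcal A)M_k^{-1}+\frac{E_k'}{E_k}(I-P_k)=T_k'T_k^{-1}+T_kW_0T_k^{-1}.
\end{equation}
On $\mathbb H$ we have $|\lambda|\ge1/3$, so $T_k^{\pm1}$ and $T_k'$ are bounded there for each $k$. The right side of \eqref{e:W} then shows that $\tau(W_k)\le0$.

On the other hand, $(\det a)M_k^{\pm1}$ is bounded in $\D$ uniformly in $k$. Also, uniformly in $\mathbb H$,
\[
\frac{E_k'}{t_kE_k}\longrightarrow\sigma:=\Big(1+\frac\nu\lambda+\frac1{\lambda^2}\Big)\frac{d\lambda}{dz},
\]
which is a nonzero rational function, bounded in $\mathbb H$. Let $h$ be $(\det a)^3$ times a bounded common denominator of $\mathcal A$. By the definition of $W_k$, the functions $hW_k/t_k$ are bounded in $\mathbb H$ uniformly in $k$, and they converge to $h\sigma(I-P_\infty)$.

By \eqref{e:PL} their entries are at most $Ce^{\tau(h)(\im z-2)}$, with $C$ independent of $k$. The limit obeys the same bound. Since $\tau(\sigma)=0$, we conclude that $\tau(P_\infty)\le0$.
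\end{proof}

\end{document}
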